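\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\varepsilon}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Rc}{{\rm Ric}}
\newcommand{\Ro}{{\rm Ric}^{\circ}}
\newcommand{\Sc}{{\rm Scal}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\bf Topological Obstructions to\\ Almost Euclidean Einstein Finsler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chern asked whether every manifold carries an Einstein Finsler metric. We show that the answer is negative among the metrics whose tangent norms lie within a universal $C^N$ distance of Euclidean norms. No bound is imposed on the curvature or on the variation of the norms from point to point. A complete Einstein metric of this kind in dimension three is Riemannian hyperbolic, or locally Minkowski, or lives on a spherical space form. In dimension four we prove Berger's inequality, and the Hitchin--Thorpe inequality up to a factor close to one. In every dimension, a closed negatively curved Einstein manifold whose norms are sufficiently close to Euclidean is Riemannian.
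\end{abstract}

\section{Introduction}

A Finsler metric $F$ on an $n$-manifold $M$ is called an {\it Einstein metric} if
\be
{\bf Ric}(y)=(n-1)\lambda(x)F^2(y),\qquad y\in T_xM, \label{ein}
\ee
for some function $\lambda$ on $M$. Our metrics are $C^\infty$ and strongly convex on $TM-\{0\}$, and need not be reversible. Manifolds are connected, and $n\ge3$.

S.S. Chern asked whether every manifold admits such a metric, with $\lambda$ either constant or not; see \cite{BR}. For Riemannian metrics the answer is negative. An Einstein $3$-manifold is a space form, and a closed Einstein $4$-manifold obeys the inequalities of Berger and Hitchin--Thorpe \cite{Be}. The proofs do not apply to (\ref{ein}), which is one scalar equation for one function of $2n-1$ variables. In dimension three it has solutions of non-constant flag curvature \cite{Hu}\cite{CS}. Even the usual proof that $\lambda$ is constant breaks down; see \cite{Vi}\cite{A1}\cite{A2} for this Schur problem.

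The known rigidity theorems add further equations to (\ref{ein}). Bao and Robles \cite{BR} showed that Einstein Randers metrics come from Riemannian Einstein metrics, so the classical obstructions hold for them. Akbar-Zadeh \cite{AZ} proved that a complete metric with bounded Cartan torsion and constant {\it flag} curvature $\lambda$ is Riemannian if $\lambda<0$, and locally Minkowski if $\lambda=0$. A closed manifold of negative flag curvature is Riemannian if its S-curvature is constant \cite{Sh2} or its $\chi$-curvature vanishes \cite[Theorem 10.1]{LS}. Einstein $3$-manifolds with vanishing $\chi$-curvature have constant flag curvature \cite{A3}. Shen \cite{Sh1} proved that two {\it projectively related} metrics of constant Ricci curvature on a closed manifold have constants of the same sign, and are proportional if that sign is negative. To our knowledge, no topological obstruction has been found for a class of Finsler metrics with non-empty interior.

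We obtain obstructions for such a class. Call $F$ {\it $(N,\e)$-Euclidean} if each $T_xM$ has a Euclidean norm, with unit sphere $S_x$, such that
\be
\|F^2-1\|_{C^N(S_x)}\le\e. \label{def}
\ee
This is a condition on each tangent norm separately, and it contains no derivative in $x$. It holds for every Riemannian metric, and it gives no control of curvature, volume, diameter or injectivity radius. The constants in the following theorems do not depend on the manifold.

\begin{thm}\label{thm1}
There are $N$ and $\e>0$ with the following property. Let $F$ be a positively complete $(N,\e)$-Euclidean Einstein metric on a $3$-manifold $M$. Then one of the following holds.

(i) $\lambda>0$ everywhere, $F$ has positive flag curvature, and $M$ is diffeomorphic to a spherical space form.

(ii) $\lambda=0$, $F$ is locally Minkowski, and $M$ has a complete flat Riemannian metric.

(iii) $\lambda$ is a negative constant, and $F$ is a Riemannian metric of constant curvature $\lambda$.
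\end{thm}

Thus a closed $3$-manifold has an $(N,\e)$-Euclidean Einstein metric if and only if it is a space form. In particular ${\rm S}^2\times{\rm S}^1$ has none. Parts (ii) and (iii) give Akbar-Zadeh's conclusions from the Ricci curvature alone. They also give Schur's lemma in this class whenever $M$ is not a spherical space form. On a closed $3$-manifold the sign of $\lambda$ is determined by $\pi_1(M)$, and by Mostow rigidity a metric with $\lambda<0$ is unique up to scale and isometry. This parallels the theorem of \cite{Sh1}, with (\ref{def}) in place of the projective relation.

\begin{thm}\label{thm2}
There are $N$, $C$ and $\e_0>0$ with the following property. If a closed oriented $4$-manifold $M$ has an $(N,\e)$-Euclidean Einstein metric $F$ with $\e\le\e_0$, then its Euler characteristic and signature satisfy
\[
2\chi(M)\ge 3(1-C\e^2)\,|\tau(M)|.
\]
Moreover $\chi(M)>0$, unless $M$ is a flat manifold and $F$ is locally Minkowski.
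\end{thm}

A single pair $(N,\e)$ therefore excludes ${\rm S}^1\times{\rm S}^3$, ${\rm T}^2\times{\rm S}^2$, ${\rm T}^4\#{\rm T}^4$ and infinitely many simply connected manifolds. Seiberg--Witten obstructions persist as well. See \S8.

\begin{thm}\label{thm3}
For every $n\ge3$ and $\delta>0$ there are $N$ and $\e>0$ with the following property. An $(N,\e)$-Euclidean metric on a closed $n$-manifold with ${\bf Ric}=-(n-1)F^2$ and flag curvature $K\le-\delta$ is Riemannian.
\end{thm}

These results do not settle Chern's question for arbitrary norms, and we do not compute $N$ or $\e$.

\bigskip
For the proofs we write $F^2=g(y,y)+2u$ with a canonical Riemannian metric $g$, and expand $u$ in spherical harmonics on each fibre. The part of (\ref{ein}) of degree two says that $g$ is Einstein up to second derivatives of $u$. The main point is that the parts of degree at least three form a coercive system for all of $u$. The estimate is strong enough to absorb the nonlinear terms, and its constants are independent of the geometry. The tool behind it comes from integral geometry. It is the frequency-localized Pestov identity \cite{GK}\cite{PSU}\cite{GPSU}, summed with polynomial weights as in the Carleman estimate of Paternain and Salo \cite{PS}. We also follow \cite{PS} in treating high and low degrees separately.

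\section{Preliminaries}

Let $g$ be a Riemannian metric, with unit sphere bundle $SM$ and curvature tensor $\Rm$. We write $\sec$, $\Rc$, $\Ro$ and $\Sc$ for its sectional, Ricci, trace-free Ricci and scalar curvatures, and put $\rho=|\Rm|^{1/2}$. Indices refer to orthonormal frames, and repeated indices are summed.

We consider positively homogeneous functions $v(x,y)$ on $TM-\{0\}$, with values in the tensors at $x$. Let $D_i=\partial/\partial y^i$ and $\Delta=D_iD_i$. Let $\nabla$ be the horizontal covariant derivative of the Levi-Civita connection, and let $X=y^i\nabla_i$. Then $\nabla y=0$, $\nabla$ commutes with $D$, and
\be
D_iX=XD_i+\nabla_i,\qquad [\nabla_i,\nabla_j]v=R_{ij}\cdot v-\langle R_{ij}y,Dv\rangle. \label{comm}
\ee
Here $R_{ij}=R(e_i,e_j)$, and $R_{ij}\cdot v$ is its action on the values of $v$.

On $SM$ write $v=\sum_k v_k$, where $v_k$ is a spherical harmonic of degree $k$ on each fibre. The operator $\nabla$ preserves degrees. So does each infinitesimal rotation $L_{ij}=y^iD_j-y^jD_i$, which has norm at most $k$ in degree $k$. Multiplication by $y^i$ changes the degree by $\pm1$, and accordingly $X=X_++X_-$. On functions of a fixed homogeneity, $D_i$ changes the degree by $\pm1$ and has norm at most $C(k+1)$ in degree $k$. Let $\Pi v=\sum_{k\ge3}v_k$.

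Let $|v|$ be the $L^2$ norm on a fibre for the probability measure. It is a function on $M$, and $\|v\|$ denotes its norm in $L^2(M)$. Put
\[
|v|_s^2=\sum_k(k+1)^{2s}|v_k|^2,\qquad
\|v\|_{s,l}^2=\sum_{k\ge l}(k+1)^{2s}\|v_k\|^2,\qquad \|v\|_s=\|v\|_{s,0}.
\]
Thus $|\cdot|_s$ is the Sobolev norm on the fibre, and $|vv'|_s\le C|v|_s|v'|_s$ for $s\ge n$. The natural second order quantity in our problem is
\[
E_s(v)=|\nabla^2v|_s+|\nabla Xv|_{s+1}+|X^2v|_{s+2}.
\]

The next two lemmas are versions of the localized Pestov identity and of the estimate in \cite{PS}. We give the proofs in the form that we need. Constants may depend on $n$ and on the tensor type.

\begin{lem}\label{pestov}
If $h$ has degree $k\ge1$ and compact support, then
\be
(2k+n)\|X_+h\|^2-(2k+n-4)\|X_-h\|^2=\|\nabla h\|^2+\cR(h), \label{pes}
\ee
where $|\cR(h)|\le C(k+1)^2\|\rho h\|^2$. If $h$ is scalar and $\sec\le-\kappa^2$ for a function $\kappa$ on $M$, then
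\be
\cR(h)\ge k(k+n-2)\|\kappa h\|^2. \label{neg}
\ee
Also, for every vector $\xi$,
\be
(2k+n)\,|(\langle\xi,y\rangle h)_{k+1}|^2\le\tfrac23\,k(k+n-2)\,|\xi|^2|h|^2. \label{symb}
\ee
\end{lem}
{\it Proof}: Identify spherical harmonics with harmonic polynomials. For the product $[p,q]=(p(D)q)(0)$, the operators $y^i$ and $D_i$ are adjoint. On harmonic polynomials of degree $k$ we have $[h,h]=c_k|h|^2$, where $c_k=n(n+2)\cdots(n+2k-2)$.

Let $\psi_1,\dots,\psi_n$ be harmonic of degree $k$, and write $y^i\psi_i=p+|y|^2q$ with $p,q$ harmonic. Applying $\Delta$ gives $D_i\psi_i=(2k+n-2)q$. Computing $[y^i\psi_i,y^j\psi_j]$ in two ways gives
\[
c_{k+1}|p|^2+2c_k|q|^2=[\psi_i,\psi_i]+[D_i\psi_i,D_j\psi_j]+[\psi_i,L_{ji}\psi_j].
\]
After division by $c_k$ this reads
\be
(2k+n)|p|^2-(2k+n-4)|q|^2=\sum_i|\psi_i|^2+\langle\psi_i,L_{ji}\psi_j\rangle. \label{alg}
\ee
Take $\psi_i=\nabla_ih$ and integrate by parts. We get (\ref{pes}) with
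\[
\cR(h)=\tfrac12\int_{SM}\langle L_{ji}h,[\nabla_i,\nabla_j]h\rangle .
\]
The upper bound follows from (\ref{comm}). For scalar $h$ the integrand is $-\langle R(Dh,y)y,Dh\rangle$, which gives (\ref{neg}).

Now take $\psi_i=\xi_ih$ with $|\xi|=1$. The last term of (\ref{alg}) vanishes. Since $[D_ih,D_ih]=k[h,h]$, we have $|q|^2\le k|h|^2/(2k+n-2)$. Hence $(2k+n)|p|^2$ is at most $\frac{2(n-1)}n|h|^2$ for $k=1$, and at most $(k+1)|h|^2$ for $k\ge2$. This implies (\ref{symb}). \qed

\begin{lem}\label{tail}
If $l\ge s\ge n$ and $v$ has compact support, then
\[
\|\nabla v\|_{s,l}^2+\sum_{k\ge l}(k+1)^{2s}\cR(v_k)\le\frac6s\,\|Xv\|_{s+1,l+1}^2 .
\]
\end{lem}
{\it Proof}: Put $\alpha_k=(2k+n)\|X_+v_k\|^2$, $\beta_k=(2k+n-4)\|X_-v_k\|^2$ and $\omega_k=(k+1)^{2s}$. Let $t_k=\omega_{k+2}/\omega_k-1\ge4s/(k+1)$. From $(Xv)_{k+1}=X_+v_k+X_-v_{k+2}$ we get
\[
\alpha_k\le(1+t_k)\beta_{k+2}+(1+t_k^{-1})(2k+n)\|(Xv)_{k+1}\|^2 .
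\]
For $k\ge l$ the last coefficient is at most $6(k+1)^2/s$. Multiply by $\omega_k$ and sum over $k\ge l$. Since $\sum_{k\ge l}\omega_{k+2}\beta_{k+2}\le\sum_{k\ge l}\omega_k\beta_k$, this bounds $\sum_{k\ge l}\omega_k(\alpha_k-\beta_k)$ by the right side of the lemma. Now use (\ref{pes}). \qed

\section{Almost Euclidean Einstein Metrics}

From now on $F$ is $(N,\e)$-Euclidean. In each statement an integer $s$ is fixed first, then $N$ is taken large, and then $\e$ is taken small. These choices and the constants $C$ never depend on $M$ or $F$, and $C$ does not depend on $\e$.

\begin{lem}\label{gauge}
There is a smooth Riemannian metric $g$ such that the function $u=\frac12(F^2-g(y,y))$ satisfies
\[
u_0=u_2=0,\qquad \|u\|_{C^N(S_xM)}\le C\e\quad\mbox{for all }x .
\]
\end{lem}
{\it Proof}: Let $f$ be a continuous $2$-homogeneous function on ${\rm R}^n$, and $A$ a symmetric matrix near $I$. Let $\Phi(A,f)$ be the part of $f(Ay)-1$ of degrees $0$ and $2$ on the unit sphere. A change of variables shows that $\Phi$ is smooth in $(A,f)$. It vanishes at $(I,|y|^2)$, where its derivative in $A$ is the isomorphism $B\mapsto2\langle By,y\rangle$. So if $f$ is $\e$-close to $|y|^2$, the equation $\Phi=0$ has exactly one solution in a fixed neighborhood of $I$, and $|A-I|\le C\e$.

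Apply this to $F^2$ on $T_xM$, and put $g(y,y)=|A^{-1}y|^2$. Two Euclidean norms satisfying (\ref{def}) differ by $O(\e)$, so by uniqueness they give the same $g$. In a local trivialization, the norm chosen at $x$ satisfies (\ref{def}) with $2\e$ at nearby points. Hence $g$ is smooth. \qed

\bigskip
All Riemannian notation now refers to this $g$. The spray coefficients of $F$ are those of $g$ plus $Q^i$, where
\[
Q=(I+D^2u)^{-1}Y,\qquad 2Y=XDu-\nabla u=DXu-2\nabla u .
\]
Evaluate the standard formula for the Riemann curvature of a spray \cite[\S2]{Sh1} in normal coordinates of $g$. It gives
\be
R^i_k=\langle R(e_k,y)y,e_i\rangle+2\nabla_kQ^i-XD_kQ^i+2Q^jD_jD_kQ^i-D_jQ^i\,D_kQ^j. \label{riem}
\ee
Write the trace as ${\bf Ric}(y)=\Rc(y,y)+P$. Since $2D_iY^i=X\Delta u$, the part of $P$ that is linear in $u$ is
\[
\nabla_iXD_iu-\nabla_i\nabla_iu-\tfrac12X^2\Delta u .
\]
By (\ref{comm}), $\Delta X=X\Delta+2\nabla_iD_i$. Using this twice, we find
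\be
P=-\tfrac12\cL u+\cK u+\cN, \label{P}
\ee
where $\cN$ is the nonlinear part and
\begin{align}
\cL v&=\Delta X^2v-6D_i\nabla_iXv+6\nabla_i\nabla_iv, \label{L}\\
\cK u&=X\nabla_iD_iu-\nabla_iXD_iu=\tfrac12L_{ji}[\nabla_j,\nabla_i]u. \nonumber
\end{align}
Put $\cV=2\cK-\frac4n\Sc$. By (\ref{comm}), $\cK$ and $\cV$ preserve degrees, and
\be
|\cV u_k|\le C(n)\,(k+1)^2\rho^2|u_k|. \label{V}
\ee

Assume that $F$ is Einstein. On $SM$, equation (\ref{ein}) reads
\[
(n-1)\lambda(1+2u)=\tfrac1n\Sc+\Ro(y,y)+P .
\]
Its parts of degree $0$, of degree $2$ and of degree at least $3$ are
\be
(n-1)\lambda=\tfrac1n\Sc+P_0,\qquad \Ro(y,y)=-P_2,\qquad \Pi(\cL-\cV)u=\Pi(2\cN-4P_0u). \label{system}
\ee

Give $|\nabla^iu|_{s+4}$ the weight $i$ for $i\ge1$, and $|\nabla^i\Rm|$ the weight $i+2$ for $i\ge0$. Let $W_m$ be the sum of all products of two or more such factors that have total weight $m$ and contain a factor of the first kind. For example, $W_2=|\nabla u|_{s+4}^2$.

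\begin{lem}\label{structure}
Let $s\ge n$ and $j\ge0$. At every point of $M$, with $C$ depending also on $j$,
\begin{align}
|\Pi(\cL-\cV)u|_s&\le C\big(\e E_s(u)+\e|\Rm|\,|u|_{s+2}+W_2\big), \label{s1}\\
|\Pi\cL\nabla^ju|_s&\le C\big(\e E_s(\nabla^ju)+\e|\nabla^j\Rm|+W_{j+2}\big), \label{s2}\\
|\nabla^j\Ro|+|\nabla^jP_0|&\le C\big(E_s(\nabla^ju)+\e|\nabla^j\Rm|+W_{j+2}\big). \label{s3}
\end{align}
\end{lem}
{\it Proof}: Write $Q=Y+HY$, where $H=(I+D^2u)^{-1}-I$. The terms of $\cN$ that contain a second horizontal derivative are
\[
2H^{il}\nabla_iY^l-H^{il}XD_iY^l-(D_iH^{il})XY^l .
\]
Let $*$ denote contractions, possibly with factors of $y$. By (\ref{comm}) we have $XD_iY=D_iXY-\nabla_iY$ and
\[
2\nabla Y=D\nabla Xu-2\nabla^2u,\qquad 2XY=DX^2u-3\nabla Xu+\Rm*Du .
\]
Put $Z(v)=(\nabla^2v,\,D\nabla Xv,\,D^2X^2v)$, so that $|Z(v)|_s\le CE_s(v)$. Using Euler's identity for the terms with fewer vertical derivatives, we obtain
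\be
\cN=A_1*Z(u)+A_2*\Rm*D^2u+\sum_{a,b\le3}A_{ab}*\nabla D^au*\nabla D^bu. \label{N}
\ee
The coefficients are universal smooth $O(n)$-equivariant functions of $y$, $D^2u$, $D^3u$ and $D^4u$, and $A_1,A_2$ vanish at $u=0$. So on each fibre all of them are bounded in $C^s$, and $A_1,A_2=O(\e)$. Hence $|\cN|_s$ is bounded by the right side of (\ref{s1}). Since $(\cK u)_0=0$, we also have $|P_0|\le C(E_s(u)+|\cN|_s)$. Now (\ref{s1}) follows from (\ref{system}).

Apply $\nabla^j$ to (\ref{P}) and (\ref{N}). By (\ref{comm}), $\nabla^jZ(u)-Z(\nabla^ju)$ and $\nabla^j\cL u-\cL\nabla^ju$ are sums of terms $\nabla^a\Rm*\nabla^bD^cu$ with $a+b=j$ and $c\le3$. So are $\nabla^j\cK u$ and $\nabla^j\cV u$. The terms with $b=0$ are $O(\e|\nabla^j\Rm|)$, and the others are $O(W_{j+2})$. Every term in which a derivative falls on $A_1$ or $A_2$ is $O(W_{j+2})$, and so is every term coming from the last sum in (\ref{N}). Thus $|\nabla^j\cN|_s$ is bounded by the right side of (\ref{s2}), and $|\nabla^jP|_s$ by the right side of (\ref{s3}). This proves (\ref{s3}). By the Leibniz rule, $|\nabla^j(P_0u)|_s$ is then bounded by the right side of (\ref{s2}). Differentiating the last equation of (\ref{system}) gives (\ref{s2}). \qed

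\begin{lem}\label{GN}
If $w\ge0$ is a Lipschitz function on $M$ with compact support, then
\[
\|wW_2\|\le C\e\big(\|w\nabla^2u\|+\|\,|\nabla w|\,\nabla u\|\big).
\]
\end{lem}
{\it Proof}: Integration by parts on $M$ gives
\[
\int w^2|\nabla u_k|^4\le C\sup|u_k|\int w|\nabla u_k|^2\big(w|\nabla^2u_k|+|\nabla w||\nabla u_k|\big).
\]
Since $|u_k|\le C\e(k+1)^{-N}$, it follows that
\[
\big\|\,w|\nabla u_k|^2\big\|\le C\e(k+1)^{-N}\big(\|w\nabla^2u_k\|+\|\,|\nabla w|\,\nabla u_k\|\big).
\]
Take $N\ge2s+9$, multiply by $(k+1)^{2s+8}$, and sum using the Cauchy--Schwarz inequality. \qed

\section{The Main Estimate}

The first proposition holds on an arbitrary Riemannian manifold.

\begin{prop}\label{main}
There is $s_0=s_0(n)\ge n$ with the following property. Let $s\ge s_0$, and let $v$ be a $2$-homogeneous tensor-valued function with compact support in $M$ and $v_0=v_2=0$. Then
\[
\|E_s(v)\|\le C_s\big(\|\Pi\cL v\|_s+\|\rho\nabla v\|_{s+2}+\|\rho^2v\|_{s+2}\big).
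\]
\end{prop}
{\it Proof}: {\it High degrees.} Let $s\ge\max(n,9)$ and $l=s+1$. In this step the constants $C$ do not depend on $s$. This is possible because, for $k\ge l$, changing $k$ by at most two changes $(k+1)^{s+2}$ by a bounded factor. Put
\[
a=\|\nabla^2v\|_{s,l},\qquad b=\|\nabla Xv\|_{s+1,l+1},\qquad c=\|X^2v\|_{s+2,l+2},
\]
\[
e=\|\rho\nabla v\|_{s+1,l}+\|\rho Xv\|_{s+2,l+1}+\|\rho^2v\|_{s+2,l}.
\]
By (\ref{comm}), $\|X\nabla v-\nabla Xv\|_{s+1,l+1}\le Ce$. Apply Lemma \ref{tail} to $\nabla v$ with indices $(s,l)$, and to $Xv$ with indices $(s+1,l+1)$. This gives
\be
a\le Cs^{-1/2}b+Ce,\qquad b\le Cs^{-1/2}c+Ce. \label{ab}
\ee
The function $X^2v$ is $4$-homogeneous, so $\Delta$ multiplies its part of degree $k$ by $-(k-4)(k+n+2)$. For $k\ge9$ this number has modulus at least $(k+1)^2/2$. Therefore (\ref{L}) gives
\be
c\le2\|\cL v\|_{s,l+2}+C(a+b). \label{c}
\ee
The constants in front of $a,b,c$ depend only on $n$. So for $s\ge s_0(n)$,
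\be
a+b+c\le C\big(\|\cL v\|_{s,l+2}+e\big). \label{high}
\ee

{\it Low degrees.} Now $s$ is fixed. The operator $\cL$ changes degrees by $0$ or $\pm2$. We compute the part of $\cL v_k$ of degree $k+2$. The first term of (\ref{L}) contributes $(2-k)(k+n+4)X_+^2v_k$. The function $X_+v_k$ is $|y|^{2-k}$ times a harmonic polynomial, so the second term contributes $-6(2-k)X_+^2v_k$. The third contributes nothing. Hence
\be
\big|(\cL v)_{k+2}+(k-2)(k+n-2)X_+^2v_k\big|\le C_k\big(|\nabla^2v_{k+2}|+|\nabla^2v_{k+4}|\big). \label{tri}
\ee
The coefficient of $X_+^2v_k$ vanishes only for $k=2$. For $k\ge1$, identity (\ref{pes}) applied to $\nabla v_k$, together with (\ref{comm}), gives
\be
\|\nabla^2v_k\|\le C_k\big(\|\nabla X_+v_k\|+\|\rho\nabla v_k\|+\|\rho^2v_k\|\big). \label{low}
\ee
Applied to $X_+v_k$, it gives $\|\nabla X_+v_k\|\le C_k(\|X_+^2v_k\|+\|\rho\nabla v_k\|)$.

Starting from (\ref{high}), these inequalities and (\ref{tri}) bound $\|\nabla^2v_k\|$ by the right side of the proposition, successively for $k=l-1,\dots,4,3,1$. The finitely many components of $\nabla Xv$ and $X^2v$ omitted from $b$ and $c$ are bounded by $C_s\|\nabla^2v\|$. \qed

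\bigskip
In negative curvature the error terms can be absorbed. We allow a weight, in order to treat non-compact manifolds.

\begin{prop}\label{rigid}
For every $\Lambda\ge1$ there is $s\ge s_0$ such that the following holds for large $N$ and small $\e$. Let $F$ be Einstein. Let $\kappa>0$ be smooth, and let $w>0$ be locally Lipschitz and tend to zero at infinity if $M$ is not compact. Suppose that
\[
-\Lambda\kappa^2\le\sec\le-\kappa^2,\quad |\nabla\kappa|\le\tfrac1{10}\kappa^2,\quad
|\nabla w|\le\tfrac{11}{10}\kappa w,\quad \int_Mw^2\kappa^4<\infty,
\]
and that $\kappa^{-i}|\nabla^iu|_{s+4}$ is bounded for $i=1,2$. Then $u=0$.
\end{prop}
{\it Proof}: All weighted norms below are finite by hypothesis. Lemmas \ref{pestov} and \ref{tail} involve only first horizontal derivatives, so they apply to smooth functions multiplied by $\max(w-t,0)$, $t>0$. Letting $t\to0$, we may use them, and Lemma \ref{GN}, with the factor $w$.

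Define $l,a,b,c,e$ as in the previous proof for $v=u$, with a factor $w$ inside every norm and with $\rho$ replaced by $\kappa$. Until $s$ is fixed, constants depend only on $n$ and $\Lambda$. Inequalities (\ref{ab}) and (\ref{c}) remain true, because the terms containing $\nabla w$ are at most $Ce$.

Apply Lemma \ref{tail} and (\ref{neg}) to the scalar functions $wXu$ and $w\kappa u$, with indices $(s+1,l+1)$ and $(s+1,l)$ respectively. We get
\begin{align*}
\|w\kappa Xu\|_{s+2,l+1}&\le Cs^{-1/2}\big(c+\|w\kappa Xu\|_{s+2,l+1}\big),\\
\|\nabla(w\kappa u)\|_{s+1,l}+\|w\kappa^2u\|_{s+2,l}
&\le Cs^{-1/2}\big(\|w\kappa Xu\|_{s+2,l+1}+\|w\kappa^2u\|_{s+2,l}\big).
\end{align*}
Hence $e\le Cs^{-1/2}c$ for large $s$. By (\ref{V}), $\|w\cV u\|_{s,l+2}\le Ce$. So we can fix $s$ such that
\be
a+b+c+e\le C\|w(\cL-\cV)u\|_{s,l+2}. \label{high2}
\ee

Let $\varpi$ be $w$ or $w\kappa$, so that $|\nabla\varpi|\le\frac65\kappa\varpi$. For scalar $h$ of degree $k\ge1$ put
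\[
T^2=\|\nabla(\varpi h)\|^2+k(k+n-2)\|\varpi\kappa h\|^2 .
\]
Lemma \ref{pestov} gives $T\le\sqrt{2k+n}\,\|\varpi X_+h\|+\frac65\sqrt{2/3}\;T$. Since $(\frac65)^2\cdot\frac23=\frac{24}{25}<1$, we obtain
\[
\|\varpi\nabla h\|+\|\varpi\kappa h\|\le C_k\|\varpi X_+h\| .
\]
Use this with $(\varpi,h)=(w,X_+u_k)$ and $(w\kappa,u_k)$. Together with the weighted form of (\ref{low}), it gives
\[
\|w\nabla^2u_k\|+\|w\kappa\nabla u_k\|+\|w\kappa^2u_k\|\le C_k\|wX_+^2u_k\| .
\]
Starting from (\ref{high2}), we descend in $k$ by (\ref{tri}) as before. The extra term $(\cV u)_{k+2}$ involves only $u_{k+2}$, which has already been estimated. The result is
\[
J:=\|wE_s(u)\|+\|w\kappa\nabla u\|+\|w\kappa^2u\|_{s+2}\le C\|w\Pi(\cL-\cV)u\|_s .
\]
By (\ref{s1}) and Lemma \ref{GN}, the right side is at most $C\e J$. So $J=0$ for small $\e$. \qed

\section{$n=4$}

The following integral estimate holds in every dimension.

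\begin{prop}\label{L2}
If $F$ is Einstein and $M$ is closed, then for large $N$ and small $\e$,
\[
\|\nabla^2u\|+\|\Ro\|\le C\e\|\Rm\| .
\]
\end{prop}
{\it Proof}: Let $s=s_0$ and $J=\|E_s(u)\|$. Lemma \ref{GN} with $w=1$ gives $\|W_2\|\le C\e J$. Hence $\|\rho\nabla u\|_{s+2}^2\le\|\Rm\|\,\|W_2\|\le C\e\|\Rm\|J$. By Proposition \ref{main} and (\ref{s2}),
\[
J\le C\e J+C\e\|\Rm\|+C(\e\|\Rm\|J)^{1/2}.
\]
Thus $J\le C\e\|\Rm\|$. Now use (\ref{s3}) with $j=0$. \qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm2}}: Let ${\rm W}^\pm$ be the two halves of the Weyl tensor of $g$, and put
\[
I=\int_M|{\rm W}^+|^2+|{\rm W}^-|^2+\tfrac1{24}\Sc^2 .
\]
The Gauss--Bonnet and signature formulas \cite[Chapter 6]{Be} are
\[
8\pi^2\chi=I-\tfrac12\|\Ro\|^2,\qquad 12\pi^2\tau=\int_M|{\rm W}^+|^2-|{\rm W}^-|^2 .
\]
Since $\|\Rm\|^2\le C(I+\|\Ro\|^2)$, Proposition \ref{L2} gives $\|\Ro\|^2\le C\e^2I$ for small $\e$. Hence
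\[
8\pi^2\chi\ge(1-C\e^2)I\ge12\pi^2(1-C\e^2)|\tau| .
\]
In particular $\chi\ge0$, and
\be
\|\Ro\|^2\le C\e^2\chi(M). \label{chi}
\ee
If $\chi=0$, then $I=0$ and $g$ is flat. Proposition \ref{L2} gives $\nabla^2u=0$, and integration by parts gives $\nabla u=0$. So $F$ is independent of $x$ in flat coordinates. \qed

\section{Pointwise Estimates}

Fix $s\ge s_0$, and put $q=n+1$, $\sigma=s+4(q+1)$ and $\theta=4^{-q}$. Define a continuous function on $M$ by
\[
\mu=\max\Big\{|\nabla^iu|_\sigma^{1/i}\ (1\le i\le q),\quad |\nabla^j\Rm|^{1/(j+2)}\ (0\le j\le q-2)\Big\}.
\]
When $F$ is multiplied by a constant, (\ref{def}) is preserved and $\mu$ scales as an inverse length.

\begin{prop}\label{point}
Let $F$ be Einstein and $g$ complete, with $N$ large and $\e$ small. Suppose that $\mu\le1/r$ on the ball $B(x,r)$. Then at $x$, for $1\le i\le q$ and $0\le j\le q-2$,
\begin{align}
r^i|\nabla^iu|_\sigma+r^{j+2}\big(|\nabla^j\Ro|+|\nabla^jP_0|\big)&\le C\e^\theta, \label{p1}\\
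r^{j+2}|\nabla^j\Rm|&\le C\Big(r^2\sup_{B(x,r)}|\Rm|\Big)^\theta, \label{p2}\\
r^2\,|{\bf R}_y-R(\cdot,y)y|&\le C\e^\theta\qquad(y\in S_xM). \label{p3}
\end{align}
Here ${\bf R}_y$ is the Riemann curvature of $F$.
\end{prop}
{\it Proof}: Rescale so that $r=1$. Then $|\sec|\le1$ on the ball, so $\exp_x$ is an immersion of the unit ball of $T_xM$. Pull everything back to that ball. By Rauch's theorem the metric there is uniformly equivalent to the Euclidean one. By Hessian comparison, radial cutoff functions have bounded first and second covariant derivatives. We use a fixed finite sequence of shrinking concentric balls, all of radius at least $1/2$.

{\it Step 1.} Put $s_m=s+4(2q+1-m)$. We claim that for $q\le m\le2q+1$ there is a ball on which
\be
\|\nabla^iu\|_{s_m}\le C\quad(i\le m),\qquad \|\nabla^i\Rm\|\le C\quad(i\le m-2). \label{ind}
\ee
For $m=q$ this follows from the hypothesis. Assume it for $m-1$, put $j=m-2$, and use Lemma \ref{structure} with index $s_m$. In a product of two or more factors of total weight $m$, every factor has weight less than $m$, and at most one has weight greater than $q$. Since $s_m+4=s_{m-1}\le\sigma$, each such product is bounded in $L^2$.

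Let $\phi$ be a cutoff function, and put $J=\|\phi E_{s_m}(\nabla^ju)\|$ and $J'=\|\phi\nabla^j\Rm\|$. Apply Proposition \ref{main} to $\phi\nabla^ju$. The terms containing $\rho$ or a derivative of $\phi$ involve at most $m-1$ horizontal derivatives of $u$, in the norm of index $s_m+2$. So they are bounded, and (\ref{s2}) gives
\[
J\le C+C\e(J+J').
\]
Regard $T=\nabla^{j-1}\Rm$ as a tensor-valued $2$-form. By the second Bianchi identity, its exterior derivative and its divergence are bounded by
\[
C|\nabla^j\Rc|+C\sum_{a+b=j-2}|\nabla^a\Rm||\nabla^b\Rm| .
\]
The contracted Bianchi identity gives
\be
|\nabla^j\Rc|\le C|\nabla^j\Ro|\qquad(j\ge1). \label{bianchi}
\ee
The Weitzenb\"ock formula for $\phi T$, followed by (\ref{s3}), now yields
\[
J'\le C+C\|\phi\nabla^j\Ro\|\le C+CJ+C\e J' .
\]
For small $\e$ the two inequalities give $J+J'\le C$. This proves (\ref{ind}).

{\it Step 2.} For balls $B'\Subset B$, integration by parts with a cutoff function gives
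\[
\int_{B'}|\nabla^iu|_t^2\le C\Big(\int_B|\nabla^{i-1}u|_{2t}^2\Big)^{1/2}
\Big(\int_B|\nabla^iu|^2+|\nabla^{i+1}u|^2\Big)^{1/2}.
\]
For $i\le2q$ the last factor is bounded, by Step 1. Take $N\ge4^q\sigma$, and use this successively for $i=1,\dots,2q$ with $t=2^{2q-i}\sigma$. On a smaller ball we get $\|\nabla^iu\|_\sigma\le C\e^\theta$ for $i\le2q$. The same argument gives $\|\nabla^i\Rm\|\le C(\sup|\Rm|)^\theta$ for $i\le2q-2$.

By Kato's inequality and the first order Sobolev inequalities, the value of a tensor at the center is bounded by the $L^2$ norms of its covariant derivatives of order at most $n$. This proves (\ref{p2}) and the bound on $u$ in (\ref{p1}). The rest of (\ref{p1}) follows from (\ref{s3}), since every product in $W_{j+2}$ contains a derivative of $u$. Finally, (\ref{p3}) follows from (\ref{riem}). \qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm3}}: The flag curvatures lie in $[-(n-1),-\delta]$, and we may assume $\delta\le1$. Take $s$ from Proposition \ref{rigid} for $\Lambda=2n/\delta$. Let $\mu_0=\max\mu$, which is positive since $F$ is not flat. Proposition \ref{point} applies at every point with $r=1/\mu_0$. The operators $R(\cdot,y)y$ determine $\Rm$, so (\ref{p3}) gives
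\[
\sup|\Rm|\le C+C\e^\theta\mu_0^2 .
\]
At a point where $\mu=\mu_0$, the maximum defining $\mu$ is attained by a curvature term, because of (\ref{p1}). Then (\ref{p2}) gives $\mu_0^2\le C\sup|\Rm|$. Hence $\mu_0\le C$ for small $\e$.

The fundamental tensor of $F$ is $g+O(\e)$. So (\ref{p3}) now shows that $-n\le\sec\le-\delta/2$ for small $\e$. Proposition \ref{rigid}, with $\kappa^2=\delta/2$ and $w=1$, gives $u=0$. \qed

\section{$n=3$}

In this section we prove Theorem \ref{thm1}. Take $s$ from Proposition \ref{rigid} for $\Lambda=2$. Since $F$ is positively complete and uniformly comparable with $g$, the metric $g$ is complete. If $\mu\equiv0$, then $g$ is flat and $\nabla u=0$, which is case (ii).

Assume that $\mu\not\equiv0$, and define
\[
r(x)=\min_{z\in M}\big(\mu(z)^{-1}+d(x,z)\big).
\]
The minimum is attained by completeness. The function $r$ is positive, finite and $1$-Lipschitz, and $\mu\le1/r$. Thus Proposition \ref{point} applies to $B(x,r(x)/2)$ for every $x$. In dimension three, $\Rm$ is a linear function of $\Rc$. So (\ref{p1}) and (\ref{bianchi}) give, with $\eta=C\e^\theta<1$,
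\be
r^i|\nabla^iu|_\sigma\le\eta\ \ (1\le i\le4),\quad
r^2(|\Ro|+|P_0|)\le\eta,\quad r^{j+2}|\nabla^j\Rm|\le\eta\ \ (j=1,2). \label{small}
\ee

We claim that
\be
|\Rm|\ge\tfrac12r^{-2}\quad\mbox{on all of }M. \label{lower}
\ee
Given $x$, let $z$ attain the minimum defining $r(x)$. The Lipschitz property shows that $r(z)=1/\mu(z)$, and that $r\ge r(z)+t$ at time $t$ on a unit speed minimizing geodesic from $z$ to $x$. By (\ref{small}), every entry in the definition of $\mu(z)$ other than $|\Rm|^{1/2}$ is less than $1/r(z)$. Hence $|\Rm|(z)=r(z)^{-2}$. Integrating along the geodesic, we get
\[
|\Rm|(x)\ge r(z)^{-2}-\eta\int_0^\infty(r(z)+t)^{-3}dt\ge\tfrac12r(z)^{-2}\ge\tfrac12r(x)^{-2}.
\]
This proves (\ref{lower}).

Let $f=\Sc/6$. By (\ref{small}) and (\ref{lower}), $r^{-2}\le C|f|$ for small $\e$. So $f$ never vanishes. Using also (\ref{system}) and (\ref{p3}), we see that the sectional curvatures of $g$, the flag curvatures of $F$ and the function $\lambda$ are all equal to $(1+O(\eta))f$. Moreover,
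\be
|\nabla f|\le C\eta|f|^{3/2},\qquad |\nabla^2f|\le C\eta|f|^2. \label{slow}
\ee

\bigskip
\noindent{\bf Case 1}: $f>0$. Fix $x$ and put $\ell=f(x)^{-1/2}$. By (\ref{slow}), the function $f^{-1/2}$ is $C\eta$-Lipschitz. So $\sec\ge1/(4\ell^2)$ on $B(x,10\ell)$ for small $\e$. No geodesic from $x$ of length greater than $2\pi\ell$ is then minimizing, and $M$ is compact. By Hamilton's theorem \cite{Ha}, a closed $3$-manifold of positive Ricci curvature is diffeomorphic to a spherical space form. This is case (i).

\bigskip
\noindent{\bf Case 2}: $f<0$. Put $\kappa^2=-0.99f$. For small $\e$ we have $-2\kappa^2\le\sec\le-\kappa^2$ and $|\nabla\kappa|\le\kappa^2/10$. By (\ref{small}), $|\nabla^iu|_\sigma\le C\kappa^i$ for $i=1,2$.

The metric $\hat g=\kappa^2g$ is complete, because $1/\kappa$ grows at most linearly. By (\ref{slow}) its sectional curvature is $-1/0.99+O(\eta)$, which is at least $-(1.02)^2$ for small $\e$. By volume comparison, its balls of radius $t$ have volume at most $Ce^{2.04t}$.

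Let $\hat d$ be the $\hat g$-distance from a point $x_0$, and put $w=e^{-1.1\hat d}$. Then $|\nabla w|\le1.1\kappa w$ and $\kappa\le\kappa(x_0)e^{0.1\hat d}$. Therefore
\[
\int_Mw^2\kappa^4\,dV_g=\int_Mw^2\kappa\,dV_{\hat g}\le\kappa(x_0)\int_Me^{-2.1\hat d}\,dV_{\hat g}<\infty .
\]
Proposition \ref{rigid} gives $u=0$. Thus $F$ is a Riemannian Einstein metric in dimension three, and so it has constant curvature. This is case (iii). \qed

\section{Examples}

In the first three examples $N$ is large and $\e$ is small, and one choice serves for all the manifolds listed.

\begin{ex}{\rm
By Theorem \ref{thm1}, there is no $(N,\e)$-Euclidean Einstein metric on ${\rm S}^2\times{\rm S}^1$, on a non-trivial connected sum of closed $3$-manifolds, or on the product of a circle with a closed surface of genus at least two. The same holds for closed Nil and Sol manifolds. There is no complete one on ${\rm S}^2\times{\rm R}$.
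}\end{ex}

\begin{ex}{\rm
The manifolds ${\rm S}^1\times{\rm S}^3$ and ${\rm T}^2\times{\rm S}^2$ have $\chi=0$ and are not flat, while ${\rm T}^4\#{\rm T}^4$ has $\chi=-2$. For ${\rm CP}^2\#k\overline{{\rm CP}^2}$ with $k\ge10$,
\[
\frac{2\chi}{3|\tau|}=\frac{2(k+3)}{3(k-1)}\le\frac{26}{27}.
\]
Theorem \ref{thm2} excludes all of them.
}\end{ex}

\begin{ex}{\rm
Let $M$ be the blow-up at $k$ points of a minimal complex surface of general type with Chern numbers $c_1^2$ and $c_2$. LeBrun \cite{Le} proved that every Riemannian metric on $M$ satisfies $\int\Sc^2\ge32\pi^2c_1^2$. Suppose that $M$ has an $(N,\e)$-Euclidean Einstein metric. The formulas of \S5 and (\ref{chi}) give
\[
c_1^2-k=2\chi(M)+3\tau(M)\ge\tfrac13c_1^2-C\e^2\chi(M).
\]
If $k\ge\frac34c_1^2$, Noether's inequality $c_2\le5c_1^2+36$ gives $\chi(M)\le56k$. Then $k/9\le56C\e^2k$, which is false for small $\e$. For $\frac34c_1^2\le k<c_1^2$, these excluded manifolds satisfy the strict Hitchin--Thorpe inequality.
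}\end{ex}

\begin{ex}{\rm
Zermelo navigation on the round sphere with a small non-zero Killing field gives a non-Riemannian Randers metric of constant flag curvature $1$ \cite{BRS}. It is $(N,\e)$-Euclidean if the field is small enough. So $F$ need not be Riemannian in Theorem \ref{thm1}(i).
}\end{ex}

\begin{ex}{\rm
The Hilbert metric of a smooth strongly convex bounded domain in ${\rm R}^3$ is complete and has constant flag curvature $-1$; see \cite{Sh1}. It is Riemannian only for ellipsoids. So Theorem \ref{thm1}(iii) is false on open manifolds without some hypothesis on the norms.
}\end{ex}

\bigskip
On closed manifolds we do not know whether such a hypothesis is needed.

\medskip
\noindent{\bf Open Problem}: Does ${\rm S}^2\times{\rm S}^1$ carry a smooth Einstein Finsler metric? By Theorem \ref{thm1}, some tangent norm of such a metric must stay a definite $C^N$ distance away from all Euclidean norms.

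\begin{thebibliography}{GPSU}

\bibitem[A1]{A1} {\it The Ricci--Schur lemma does not generalize to conic Finsler metrics}, preprint, arXiv:2612.27089.

\bibitem[A2]{A2} {\it The Ricci--Schur problem and spherically symmetric Einstein Finsler metrics}, preprint, arXiv:2612.40036.

\bibitem[A3]{A3} {\it Ricci curvature and Riemann curvature in Finsler geometry}, preprint, arXiv:2612.43263.

\bibitem[AZ]{AZ} H. Akbar-Zadeh, {\it Sur les espaces de Finsler \`a courbures sectionnelles constantes}, Acad. Roy. Belg. Bull. Cl. Sci. (5) {\bf 74} (1988), 281--322.

\bibitem[BR]{BR} D. Bao and C. Robles, {\it Ricci and flag curvatures in Finsler geometry}, in: A Sampler of Riemann--Finsler Geometry, MSRI Publ. {\bf 50}, Cambridge Univ. Press, 2004.

\bibitem[BRS]{BRS} D. Bao, C. Robles and Z. Shen, {\it Zermelo navigation on Riemannian manifolds}, J. Differential Geom. {\bf 66} (2004), 377--435.

\bibitem[Be]{Be} A. Besse, {\it Einstein Manifolds}, Springer, 1987.

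\bibitem[CS]{CS} X. Cheng and Z. Shen, {\it Einstein Finsler metrics and Killing vector fields on Riemannian manifolds}, arXiv:1609.03055.

\bibitem[GK]{GK} V. Guillemin and D. Kazhdan, {\it Some inverse spectral results for negatively curved $n$-manifolds}, Proc. Sympos. Pure Math. {\bf 36} (1980), 153--180.

\bibitem[GPSU]{GPSU} C. Guillarmou, G. Paternain, M. Salo and G. Uhlmann, {\it The X-ray transform for connections in negative curvature}, Comm. Math. Phys. {\bf 343} (2016), 83--127.

\bibitem[Ha]{Ha} R. Hamilton, {\it Three-manifolds with positive Ricci curvature}, J. Differential Geom. {\bf 17} (1982), 255--306.

\bibitem[Hu]{Hu} L. Huang, {\it Einstein Finsler metrics on $S^3$ with nonconstant flag curvature}, Houston J. Math. {\bf 37} (2011).

\bibitem[Le]{Le} C. LeBrun, {\it Four-manifolds without Einstein metrics}, Math. Res. Lett. {\bf 3} (1996), 133--147.

\bibitem[LS]{LS} B. Li and Z. Shen, {\it Geometric quantities in spray geometry and their applications to Finsler geometry}, arXiv:2610.31896.

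\bibitem[PS]{PS} G. Paternain and M. Salo, {\it Carleman estimates for geodesic X-ray transforms}, arXiv:1805.02163.

\bibitem[PSU]{PSU} G. Paternain, M. Salo and G. Uhlmann, {\it Invariant distributions, Beurling transforms and tensor tomography in higher dimensions}, Math. Ann. {\bf 363} (2015), 305--362.

\bibitem[Sh1]{Sh1} Z. Shen, {\it On projectively related Einstein metrics}, arXiv preprint, October 1999.

\bibitem[Sh2]{Sh2} Z. Shen, {\it Finsler manifolds with nonpositive flag curvature and constant S-curvature}, arXiv:math/0311232.

\bibitem[Vi]{Vi} F. Villase\~nor, {\it Schur theorem for the Ricci curvature of any weakly Landsberg Finsler metric}, arXiv:2304.08933.

\end{thebibliography}

\end{document}
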